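\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\de}{\partial}
\newcommand{\debar}{{\overline{\partial}}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Poly}{\operatorname{Poly}}

\begin{document}

\title{An elementary construction of the generalized period map}
\author{Claude}
\date{Autonomous unpublished manuscript}

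\begin{abstract}
We give a short proof of the theorem of Fiorenza and Manetti which extends the
period map of a compact K\"ahler manifold to generalized deformations. The
homotopy theory of $L_\infty$-algebras is replaced by a closed formula for the
effect of a gauge transformation on the exponential of a contraction operator.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a compact K\"ahler manifold $X$, and write $H=H^*(X,\C)$. A generalized
deformation of $X$ is a gauge equivalence class of Maurer--Cartan elements in the
differential graded Lie algebra $\Poly_X$ of polyvector fields \cite{BK}. Our aim
is to give an elementary proof of the main theorem of Fiorenza and Manetti
\cite[Theorems 4.4 and 5.1, Propositions 4.5 and 4.6]{FM}. It provides a
canonical natural transformation of functors of Artin rings
\[
\Phi\colon\widetilde{\Def}_X\to\Aut_H,
\]
from generalized deformations to automorphisms of $H$, with the following
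properties.
\begin{enumerate}
\item[(a)] Under the Hodge decomposition, the differential of $\Phi$ is the
contraction $\bigoplus_iH^i(\wedge^iT_X)\to\Hom^0(H,H)$
(Proposition~\ref{prop.differential}).

\item[(b)] The contraction $\bigoplus_iH^{i+1}(\wedge^iT_X)\to\Hom^1(H,H)$ is a
morphism of obstruction theories: it annihilates the obstructions attached to all
small extensions (Proposition~\ref{prop.obstruction}).

\item[(c)] On a classical deformation, $\Phi$ carries the Hodge filtration of $X$
to that of the deformation, and so lifts all the classical period maps
(Theorem~\ref{thm.period}).

\item[(d)] $\Phi$ is induced by a linear $L_\infty$-morphism from $\Poly_X$ to a
mapping cone whose deformation functor is $\Aut_H$ (Theorem~\ref{thm.cone}).
\end{enumerate}

The idea is the following. Let $\bi_\xi$ be the contraction with a Maurer--Cartan
element $\xi$. By Hodge theory, $H$ is the cohomology of both $\de$ and $d$, and
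$\Phi_\xi$ is the rule
\[
(\de\text{-class of }x)\longmapsto(d\text{-class of }e^{\bi_\xi}x),
\qquad\text{whenever }\ \de x=0,\quad d(e^{\bi_\xi}x)=0.
\]
This is a rewording of the recipe in the introduction of \cite{FM}. The main issue
is its invariance under a gauge transformation $\xi\mapsto e^a*\xi$, which we read
off from the identity
\[
e^{\bi_{e^a*\xi}}=e^{[d,\bi_a]}\;e^{\bi_\xi}\;e^{-[\de,\bi_a]}.
\]
The factor on the right does not change $\de$-classes, and the factor on the left
does not change $d$-classes. The identity itself is proved by differentiating
once.

In \cite{FM}, gauge invariance and properties (a) and (b) are deduced from (d).
That route needs the $L_\infty$ structure on mapping cones and the comparison of
homotopy with gauge equivalence \cite{cone}. It also needs the invariance under
quasi-isomorphisms of the functors of \cite{semireg}, and the functoriality of
deformations and obstructions under $L_\infty$-morphisms. Fiorenza and Martinengo
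\cite{FMa} recast the argument in terms of homotopy fibres of $\infty$-groupoids;
see also \cite{AJ}. For classical deformations there are explicit formulas with
Green's operator, due to Manetti \cite{Ma}, Bandiera and Manetti \cite{BM}, and
Liu and Shen \cite{LS}; in \cite{Ma,BM} gauge invariance again comes from an
$L_\infty$-morphism. Our construction of $\Phi$ and our proofs of (a)--(c) use
none of this theory. They rest on Hodge theory and, for (c), on the usual
description of classical deformations by the Kodaira--Spencer algebra. Property
(d) becomes a verification, made in the last section, on which nothing else
depends.

Several ingredients are known, and are proved again here for completeness. The
Cartan formulas are classical. The conjugation formula \eqref{eq.conj} is also
well known, cf.\ \cite{clemens} and \cite[Lemma 1.1]{BM}. Section~\ref{sec.kahler}
condenses the explicit part of \cite[Section 2]{FM}, and
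Lemma~\ref{lem.filtration} comes from \cite{Periods,FM}. For classical
deformations, (b) is the Kodaira principle of Clemens and Ran, see
\cite{clemens,Ma}, recently refined by Wan and Xia \cite{WX}; our proof follows
Clemens' idea that a class which extends must annihilate obstructions. We know no
earlier reference for the gauge identity above, although it amounts to
representing by operators the standard affine action of the gauge group \cite{GM}.

\medskip
\textbf{General notation.}
The letter $B$ denotes a local Artinian $\C$-algebra with residue field $\C$ and
maximal ideal $\m_B$. Linear maps are extended $B$-linearly. All exponentials and
logarithms are finite sums, since $\m_B$ is nilpotent. The group $\Aut_H(B)$
consists of the $B$-linear automorphisms of $H\otimes B$ of degree $0$ which are
the identity modulo $\m_B$. We write $(A_X,d=\de+\debar)$ for the de Rham complex,
$F^m=A_X^{\ge m,*}$ for its Hodge filtration, and $E=\Hom^*(A_X,A_X)$. Brackets of
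operators are graded commutators.

\section{Exponentials of contraction operators}\label{sec.exp}

Put $\Poly_X^i=\bigoplus_{q-p=i-1}A_X^{0,q}(\wedge^pT_X)$. In holomorphic
coordinates, an element of $\Poly_X$ is a polynomial with smooth coefficients in
the anticommuting variables $d\bar z_j$ and $\theta_j=\de/\de z_j$. The
differential is $D=-\debar$, and the Schouten--Nijenhuis bracket is
\[
[\xi,\eta]=\sum_j\left((-1)^{\deg\xi}\frac{\de\xi}{\de\theta_j}\wedge
\frac{\de\eta}{\de z_j}-\frac{\de\xi}{\de z_j}\wedge
\frac{\de\eta}{\de\theta_j}\right),
\]
with derivatives acting from the left. The set $\widetilde{\Def}_X(B)$ consists of
the solutions $\xi\in\Poly^1_X\otimes\m_B$ of the Maurer--Cartan equation
$D\xi+\frac12[\xi,\xi]=0$, modulo the gauge action
\[
e^a*\xi=\xi+\sum_{n\ge0}\frac{(\ad a)^n}{(n+1)!}\,([a,\xi]-Da),
\qquad a\in\Poly^0_X\otimes\m_B.
\]

The contraction $\bi_\xi\in E$ is obtained from the polynomial $\xi$ by letting
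$d\bar z_j$ act by exterior product and $\theta_j$ by interior product. It has
degree $\deg\xi-1$, and $\bi_{\xi\wedge\eta}=\bi_\xi\bi_\eta$. We set
$\bl_\xi=[\de,\bi_\xi]$.

\begin{lemma}[Cartan formulas]\label{lem.cartan}
For all $\xi,\eta\in\Poly_X$,
\[
[\bi_\xi,\bi_\eta]=0,\qquad [d,\bi_\xi]=\bl_\xi-\bi_{D\xi},\qquad
[\bi_\xi,\bl_\eta]=\bi_{[\xi,\eta]}.
\]
\end{lemma}

\begin{proof}
The first formula is the graded commutativity of $\wedge$, and the second is the
Leibniz rule $[\debar,\bi_\xi]=\bi_{\debar\xi}$. For the third, write locally
$\de=\sum_j e_j\de_j$, where $e_j$ is the exterior product with $dz_j$ and $\de_j$
differentiates coefficients with respect to $z_j$. We have
$[\de_j,\bi_\eta]=\bi_{\de\eta/\de z_j}$ and
$[e_j,\bi_\eta]=\bi_{\de\eta/\de\theta_j}$, so
\[
\bl_\eta=\sum_j\left(e_j\,\bi_{\de\eta/\de z_j}+
\bi_{\de\eta/\de\theta_j}\,\de_j\right).
\]
The derivation $[\bi_\xi,-]$ kills contractions, sends $e_j$ to
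$(-1)^{\deg\xi}\bi_{\de\xi/\de\theta_j}$, and sends $\de_j$ to
$-\bi_{\de\xi/\de z_j}$. Hence it sends $\bl_\eta$ to $\bi_{[\xi,\eta]}$.
\end{proof}

\begin{proposition}\label{prop.identities}
For all $\xi\in\Poly_X^1\otimes\m_B$ and $a\in\Poly_X^0\otimes\m_B$,
\begin{align}
e^{-\bi_\xi}\,d\,e^{\bi_\xi}&=d+\bl_\xi-\bi_{D\xi+\frac12[\xi,\xi]},
\label{eq.conj}\\
e^{\bi_{e^a*\xi}}&=e^{[d,\bi_a]}\,e^{\bi_\xi}\,e^{-\bl_a}.\label{eq.gauge}
\end{align}
\end{proposition}

\begin{proof}
The left side of \eqref{eq.conj} is
$d+[d,\bi_\xi]+\frac12[[d,\bi_\xi],\bi_\xi]+\cdots$. By Lemma~\ref{lem.cartan},
the first commutator is $\bl_\xi-\bi_{D\xi}$, the second is $-\bi_{[\xi,\xi]}$, and
the others vanish.

For \eqref{eq.gauge}, put $\xi_t=e^{ta}*\xi$ and
$U(t)=e^{\bi_{\xi_t}}e^{t\bl_a}$. These are polynomials in $t$, and
$\xi_t'=[a,\xi_t]-Da$. By Lemma~\ref{lem.cartan}, contractions commute and
$e^{\bi_{\xi_t}}\bl_a e^{-\bi_{\xi_t}}=\bl_a-\bi_{[a,\xi_t]}$. Therefore
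\[
U'=\left(\bi_{\xi'_t}+\bl_a-\bi_{[a,\xi_t]}\right)U=(\bl_a-\bi_{Da})\,U
=[d,\bi_a]\,U,
\]
and so $U(1)=e^{[d,\bi_a]}U(0)$.
\end{proof}

\section{Automorphisms of the cohomology of a K\"ahler manifold}
\label{sec.kahler}

Choose a K\"ahler metric and identify $H$ with the space of harmonic forms. Let
$P$ be the harmonic projection and let $k=\debar^*G$, where $G$ is the Green
operator of the $\debar$-Laplacian. The Hodge theorem and the K\"ahler identities
\cite[Chapters 5 and 6]{Voisin} say that $H$ is finite dimensional, that $P$ and
$k$ have bidegrees $(0,0)$ and $(0,-1)$, and that
\begin{gather*}
\ker\delta=H\oplus\delta A_X,\qquad P\delta=0\qquad
\text{for }\delta=d,\de,\debar,\\
[\de,k]=0,\qquad [d,k]=1-P.
\end{gather*}
The homotopy $k$ thus preserves $\ker\de$, $\de A_X$ and $F^m$. In particular
$(\de A_X,d)$ is acyclic, and $H^*(F^m)=H\cap F^m$.

As in \cite{FM}, let
\[
L=\{f\in E\mid f(\ker\de)\subseteq\de A_X\}.
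\]
This space is closed under composition and contains every $\bl_\xi$. It also
contains $d$, because $\ker\de=H\oplus\de A_X$.

\begin{definition}
For $u\in1+E^0\otimes\m_B$, put
\[
d_u=u^{-1}du,\qquad Z_u=\{x\in A_X\otimes B\mid \de x=0,\ d(ux)=0\}.
\]
We call $u$ \emph{admissible} if $d_u\in L\otimes B$.
\end{definition}

\begin{lemma}\label{lem.count}
Let $V\subseteq A_X$ be a subcomplex such that $d_u$ preserves $V\otimes B$. For
every ideal $I\subseteq B$,
\[
\dim_\C H^*(V\otimes I,d_u)\le\dim_\C H^*(V,d)\cdot\dim_\C I.
\]
\end{lemma}

\begin{proof}
A composition series of $I$ filters $(V\otimes I,d_u)$ by subcomplexes, with
$\dim_\C I$ successive quotients, each isomorphic to $(V,d)$. The dimension of
cohomology is subadditive in short exact sequences.
\end{proof}

\begin{proposition}\label{prop.psi}
Let $u$ be admissible.
\begin{enumerate}
\item[(i)] Every $\omega\in H\otimes B$ is congruent modulo $\de A_X\otimes\m_B$
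to an element of $Z_u$.
\item[(ii)] There is a unique $\psi_u\in\Aut_H(B)$ with $\psi_u(Px)=P(ux)$ for all
$x\in Z_u$.
\item[(iii)] If $v=e^{[d,s]}ue^{-f}$, with $s\in E^{-1}\otimes\m_B$ and
$f\in L^0\otimes\m_B$, then $v$ is admissible and $\psi_v=\psi_u$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.count}, the complexes $(\de A_X\otimes\m_B,d_u)$ and
$(\de A_X\otimes B,d_u)$ are acyclic.

(i) The form $d_u\omega$ is a cocycle of the first complex. So $d_u\omega=d_uy$
with $y\in\de A_X\otimes\m_B$, and $\omega-y\in Z_u$.

(ii) By (i), the map $P\colon Z_u\to H\otimes B$ is onto. An element $x$ of its
kernel is a cocycle of the second complex, so $x=d_uy$ for some $y$, and
$P(ux)=Pd(uy)=0$. Thus $\psi_u$ is well defined. It is $B$-linear of degree $0$
and is the identity modulo $\m_B$, hence invertible.

(iii) The operators $e^{\pm f}$ change $\de$-closed forms by $\de$-exact ones, so
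$d_v=e^fd_ue^{-f}$ lies in $L\otimes B$. For $x\in Z_u$, the form
$ve^fx=e^{[d,s]}ux$ differs from the closed form $ux$ by a $d$-exact one. Hence
$e^fx\in Z_v$, with $P(e^fx)=Px$ and $P(ve^fx)=P(ux)$.
\end{proof}

\begin{remark}\label{rem.canonical}
In terms of de Rham classes, $\psi_u[\omega]=[u(\omega-\de\beta)]$ for any
$\omega$ with $d\omega=\de\omega=0$ and any $\beta$ making $u(\omega-\de\beta)$
closed. So $\psi_u$ is independent of the metric, commutes with base change in
$B$, and agrees with the automorphism of \cite[Definition 2.4]{FM}.
\end{remark}

\section{Generalized periods and obstructions}\label{sec.main}

\begin{theorem}\label{thm.main}
For every Maurer--Cartan element $\xi\in\Poly_X^1\otimes\m_B$, the operator
$u=e^{\bi_\xi}$ is admissible. Setting $\Phi_\xi=\psi_u$ defines a natural
transformation
\[
\Phi\colon\widetilde{\Def}_X\to\Aut_H.
\]
\end{theorem}

\begin{proof}
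By \eqref{eq.conj}, $d_u=d+\bl_\xi\in L\otimes B$. Gauge invariance follows from
\eqref{eq.gauge} and Proposition~\ref{prop.psi}(iii), with $s=\bi_a$ and
$f=\bl_a$. Naturality was noted in Remark~\ref{rem.canonical}.
\end{proof}

We abbreviate $Z_{e^{\bi_\xi}}$ to $Z_\xi$. If $D\eta=0$ and $\omega\in H$, then
$\bi_\eta\omega$ is $\debar$-closed, and its Dolbeault class has harmonic
representative $P\bi_\eta\omega$. Thus, under the identification
$H=\bigoplus_{p,q}H^q(\Omega^p_X)$, contraction with the class of $\eta$ is the map
$\omega\mapsto P\bi_\eta\omega$.

\begin{proposition}\label{prop.differential}
The differential $d\Phi\colon H^1(\Poly_X)\to\Hom^0(H,H)$ is the contraction.
\end{proposition}

\begin{proof}
Take $B=\C[\varepsilon]/(\varepsilon^2)$ and $\xi=\varepsilon\eta$ with $D\eta=0$.
Given $\omega\in H$, choose $x\in Z_\xi$ as in Proposition~\ref{prop.psi}(i). Then
$\Phi_\xi(\omega)=P(x+\varepsilon\bi_\eta x)=\omega+\varepsilon P\bi_\eta\omega$.
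\end{proof}

Let $0\to J\to B'\to B\to0$ be a small extension, so that $\m_{B'}J=0$. Let $\xi$
be a Maurer--Cartan element over $B$, and choose any lifting
$\xi'\in\Poly^1_X\otimes\m_{B'}$. By definition, the obstruction of $\xi$ is the
class in $H^2(\Poly_X)\otimes J$ of the cocycle $r=D\xi'+\frac12[\xi',\xi']$. The
functor $\Aut_H$ is smooth, so its obstruction maps are zero, and property (b)
amounts to the next statement.

\begin{proposition}\label{prop.obstruction}
The contraction $H^2(\Poly_X)\to\Hom^1(H,H)$ annihilates every obstruction.
\end{proposition}

\begin{proof}
Given $\omega\in H$, choose $x\in Z_\xi$ as in Proposition~\ref{prop.psi}(i), and
lift it to $x'\in\omega+\de A_X\otimes\m_{B'}$. The form $d(e^{\bi_{\xi'}}x')$ has
coefficients in $J$, so it is fixed by $e^{-\bi_{\xi'}}$. Since $\de x'=0$ and
$\bi_rx'=\bi_r\omega$, formula \eqref{eq.conj} gives
\[
d(e^{\bi_{\xi'}}x')=dx'+\de(\bi_{\xi'}x')-\bi_r\omega.
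\]
Applying $P$, we get $P\bi_r\omega=0$.
\end{proof}

\section{Classical deformations and the Hodge filtration}\label{sec.classical}

Classical deformations of $X$ over $B$ correspond to Maurer--Cartan elements
$\xi\in A^{0,1}_X(T_X)\otimes\m_B$, up to gauge equivalence in the
Kodaira--Spencer algebra $A_X^{0,*}(T_X)\subseteq\Poly_X$; see e.g.\ \cite{Iacono}.
If $\sA_X$ denotes the sheaf of smooth forms, the structure sheaf of the
deformation is
\[
\Oh_\xi=\{f\in\sA^{0,0}_X\otimes B\mid(\debar+\bl_\xi)f=0\},
\]
and reduction modulo $\m_B$ is a surjection of sheaves $\Oh_\xi\to\Oh_X$. Let
$F^m_\xi$ be the complex of global sections of the ideal of $\sA_X\otimes B$
generated by the forms $df_1\wedge\dots\wedge df_m$, with $f_j\in\Oh_\xi$. The
$m$-th period map sends $\xi$ to the image of $H^*(F^m_\xi)$ in $H\otimes B$.

\begin{lemma}\label{lem.filtration}
We have $F^m_\xi=e^{\bi_\xi}(F^m\otimes B)$.
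\end{lemma}

\begin{proof}
Here $\bi_\xi$ is a derivation of degree $0$ which kills functions, so
$e^{\bi_\xi}$ is an automorphism of the sheaf of algebras $\sA_X\otimes B$ which
fixes functions. For $f\in\Oh_\xi$, formula \eqref{eq.conj} gives
$df=e^{\bi_\xi}(d+\bl_\xi)f=e^{\bi_\xi}\de f$. If $f_j\in\Oh_\xi$ lift local
coordinates $z_j$, the forms $\de f_j$ reduce to the $dz_j$, and so are a frame of
$\sA^{1,0}_X\otimes B$. Hence the $m$-fold products of the forms $\de f$, with
$f\in\Oh_\xi$, generate the ideal $\sA_X^{\ge m,*}\otimes B$.
\end{proof}

\begin{theorem}\label{thm.period}
For every classical deformation $\xi$ and every $m\ge0$, the map
$H^*(F^m_\xi)\to H\otimes B$ is injective, with image
$\Phi_\xi(H^*(F^m)\otimes B)$. Thus $\Phi$ lifts the $m$-th period map.
\end{theorem}

\begin{proof}
The space $Z_\xi=\ker\de\cap\ker(\debar+\bl_\xi)$ is bigraded, because
$\debar+\bl_\xi$ has bidegree $(0,1)$. So every $\omega\in H^*(F^m)\otimes B$
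equals $Px$ for some $x\in Z_\xi\cap(F^m\otimes B)$, and $\Phi_\xi(\omega)$ is the
class of $e^{\bi_\xi}x\in F^m_\xi$. The image therefore contains
$\Phi_\xi(H^*(F^m)\otimes B)$, a space of dimension
$\dim_\C H^*(F^m)\cdot\dim_\C B$. By Lemmas \ref{lem.filtration}
and~\ref{lem.count}, the dimension of
$H^*(F^m_\xi)\cong H^*(F^m\otimes B,d+\bl_\xi)$ is at most this number. Both
claims follow.
\end{proof}

\section{Comparison with the mapping cone}\label{sec.cone}

It remains to check (d), for which we recall the objects in its statement
\cite{cone,semireg}. Let $\chi\colon L\to E$ be the inclusion. The cone
$\widetilde C(\chi)$ has $L^i\oplus E^{i-1}$ in degree $i$, and its first two
brackets are
\begin{align*}
\mu_1(f,g)&=([d,f],\,f-[d,g]),\\
\mu_2((f_1,g_1),(f_2,g_2))&=\left([f_1,f_2],\,
\tfrac12[g_1,f_2]+\tfrac12(-1)^{\deg f_1}[f_1,g_2]\right).
\end{align*}
For $n\ge3$, the first component of $\mu_n$ is zero. The second is a linear
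combination of the commutators
$[g_{\tau(1)},[\dots,[g_{\tau(n-1)},f_{\tau(n)}]\dots]]$, with $\tau\in S_n$.

The deformation functor of the cone is presented as follows. An element
$(\alpha,g)\in(L^1\oplus E^0)\otimes\m_B$ is Maurer--Cartan when
$d+\alpha=e^{-g}de^{g}$. Since $d\in L$, such an element is the same thing as an
admissible operator $u=e^g$. The set $\Def_\chi(B)$ is the quotient by the
relation $u\sim e^{[d,s]}ue^{-f}$ of Proposition~\ref{prop.psi}(iii). Hence
$u\mapsto\psi_u$ defines a natural transformation $\psi\colon\Def_\chi\to\Aut_H$.

\begin{lemma}\label{lem.iso}
The transformation $\psi$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $u$ be admissible. Applying Proposition~\ref{prop.psi}(i) to a homogeneous
basis of $H$, we get a $B$-linear map $\sigma\colon H\otimes B\to Z_u$ of degree
$0$ such that $\sigma-1$ takes values in $\de A_X\otimes\m_B$. Put
\[
w=\sigma P+d_uk+kd=1+(\sigma-1)P+(d_u-d)k.
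\]
The first expression gives $d_uw=d_ukd=wd$, and the second gives
$\log w\in L^0\otimes\m_B$. So $u$ is equivalent to $uw$, which commutes with $d$.

Any $u\in1+E^0\otimes\m_B$ commuting with $d$ is admissible, and $\psi_u$ is the
map it induces in cohomology. Every $\varphi\in\Aut_H(B)$ arises in this way, from
$u=\varphi P+1-P$. If two such operators $u,v$ induce the same map, then
$g=\log(vu^{-1})$ commutes with $d$ and $PgP=0$. Hence $g=[d,kg+Pgk]$, and
$u\sim v$.
\end{proof}

\begin{theorem}\label{thm.cone}
The map $\xi\mapsto(\bl_\xi,\bi_\xi)$ is a linear $L_\infty$-morphism
$\Poly_X\to\widetilde C(\chi)$. It induces a natural transformation
$\widetilde{\Def}_X\to\Def_\chi$, whose composition with the isomorphism $\psi$
is $\Phi$.
\end{theorem}

\begin{proof}
Applying $[\de,-]$ to the three formulas of Lemma~\ref{lem.cartan}, we get
\[
(-1)^{\deg\xi}[\bl_\xi,\bi_\eta]=[\bi_\xi,\bl_\eta],\qquad
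[d,\bl_\xi]=\bl_{D\xi},\qquad[\bl_\xi,\bl_\eta]=\bl_{[\xi,\eta]}.
\]
Together with that lemma, these say that the map carries $D$ to $\mu_1$ and the
bracket to $\mu_2$. The higher brackets vanish on its image, because
$[\bi_\xi,[\bi_\eta,\bl_\zeta]]=[\bi_\xi,\bi_{[\eta,\zeta]}]=0$. On Maurer--Cartan
elements the map is $\xi\mapsto u=e^{\bi_\xi}$. It preserves equivalence by
\eqref{eq.gauge}, and $\psi_u=\Phi_\xi$ by definition.
\end{proof}

\end{document}
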